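\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\bX}{\overline{X}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}

\begin{document}

\title{Minimal presentations of graph braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finite connected graph, and let $B_n\Gamma$ be its braid group on $n$ strands. The first two homology groups of $B_n\Gamma$ give lower bounds for the numbers of generators and relators in a presentation.

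We prove that a single presentation attains both bounds, for every $\Gamma$ and all sufficiently large $n$. In particular, these groups are efficient. No restriction on $n$ is needed if the blocks of $\Gamma$ are edges, circles, or subdivided bonds.
\end{abstract}

\maketitle

\section{Introduction}

For a finite connected graph $\Gamma$, let $U\mathcal{C}^n\Gamma$ be the space of unordered configurations of $n$ points on $\Gamma$. Its fundamental group $B_n\Gamma$ is a \emph{graph braid group}. These groups arose in motion planning \cite{Abrams,Ghrist}.

Farley and Sabalka used discrete Morse theory to present $B_n\Gamma$, first for trees \cite{FS1} and then for all graphs \cite{FS2}. Their General Presentation Theorem has a generator for each critical $1$-cell and a relator for each critical $2$-cell. For trees these numbers cannot be lowered \cite{Farley}, but in general they are far too large. Ko and Park \cite{KP} computed $H_1(B_n\Gamma)$ and reduced the number of generators to its minimum. For $n=2$ and planar $\Gamma$, they also found presentations with the least number of relators, all of them commutators. Other presentations appear in \cite{AM,KLP}.

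For $n\geq 3$, the least number of relators seems to have been known only for special families. The natural lower bound involves $H_2(B_n\Gamma)$, which is not well understood. An and Knudsen \cite{AK} found generators for it in the planar case, and An \cite{An} showed that it can have odd torsion.

Here we determine the least number of relators for every $\Gamma$ and all large $n$. Write $d(A)$ for the least number of generators of an abelian group $A$. Theorem \ref{thm:main} says that $B_n\Gamma$ then has a presentation with
$$d(H_1(B_n\Gamma))\ \text{generators and}\quad d(\operatorname{Tors}H_1(B_n\Gamma))+d(H_2(B_n\Gamma))\ \text{relators}.$$
No presentation has fewer of either. For a simple $3$-connected graph the number of relators is eventually linear in $n$, with an explicit slope. By comparison, the presentation of \cite{FS2} has at least $\binom n4$ relators once the maximal tree has two essential vertices.

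The proof does not compute $H_2$. We show that each strand from the fifth on can be added with no more generators and relators than mod $2$ homology requires. Any surplus therefore comes from the first few strands, and we remove it by merging surplus relators with commutator relators that appear later. The argument gives no explicit bound on the number of strands needed. We cover all $n$ for a class of graphs that includes the cactus graphs, but in general small $n\geq3$ remain open (Conjecture \ref{conj}).

Section \ref{sec:background} recalls the lower bounds and a cubical model of the configuration space, which Section \ref{sec:strata} cuts into strata. Sections \ref{sec:gens} and \ref{sec:rels} find the generators and relators that come with a new strand. Section \ref{sec:main} proves the main theorem, and Section \ref{sec:examples} gives examples.

\section{Background}\label{sec:background}

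\subsection{The lower bounds}

Suppose that $G=F/N$ is presented with $a$ generators and $b$ relators. Hopf's exact sequence gives $N/[F,N]\cong H_2(G)\oplus\Z^{a-b_1(G)}$. Hence $a\geq d(H_1(G))$ and $b\geq d(H_2(G))+a-b_1(G)$. For $G=B_n\Gamma$ put
$$g(n)=d(H_1(G)),\qquad r(n)=d(H_2(G))+g(n)-b_1(G).$$
Every presentation has at least $g(n)$ generators and $r(n)$ relators. We call it \emph{minimal} if both bounds are attained.

\subsection{The complex $X_n\Gamma$}

Our graphs are finite, without isolated vertices, and may have loops and parallel edges. Edges are open and may lack endpoints, so deleting a vertex $v$ leaves a graph $\Gamma-v$ with the same edges. In a connected graph, $v$ is a \emph{cut vertex} if $\Gamma-v$ is disconnected. The edge containing a half-edge $h$ is $e(h)$. A \emph{bond} consists of two vertices joined by two or more edges.

A cell of \'Swi\k{a}tkowski's cube complex $X_n=X_n\Gamma$ is a monomial of degree $n$ in the edges, vertices and half-edges, which has for each vertex $v$ at most one factor that is $v$ or a half-edge at $v$. This factor is the \emph{state} of $v$; if there is none, the state is $\emptyset$. A factor $h$ at $v$ stands for an interval with ends $v$ and $e(h)$. An edge is \emph{occupied} in a cell if it divides it, and \emph{empty} otherwise.

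The complex $X_n\Gamma$ is homotopy equivalent to $U\mathcal{C}^n\Gamma$, and its components are aspherical \cite{Sw}. They correspond to the \emph{distributions} of $n$ points among the components of $\Gamma$. Smoothing a vertex between two distinct edges, or deleting a vertex of degree $1$, induces a cellular map whose fibres are arcs or points. This map is a homotopy equivalence and commutes with multiplication by edges, so we make such changes freely.

Let $\Gamma$ be connected, and choose an edge $e$, the \emph{root}. Multiplication by $e$ embeds $X_{n-1}$ in $X_n$. This is the edge stabilization of \cite{ADK}; we call it \emph{adding a strand on $e$}. Put
$$\bX_n=\bX_n\Gamma=(X_n,eX_{n-1}),\qquad \beta_q(n)=\dim H_q(\bX_n;\F).$$
On cellular chains $\partial h=e(h)-v$. In terms of the differences $f-e$ and $v-e$, for edges $f\neq e$ and vertices $v$, the differential does not involve $e$. Therefore
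\begin{equation}\label{eq:split}
\bigoplus_n C_*(X_n)\cong\Z[e]\otimes\bigoplus_n C_*(\bX_n),\qquad H_*(X_n)\cong H_*(X_{n-1})\oplus H_*(\bX_n).
\end{equation}
In particular $\beta_q(n)$ is independent of the root.

Three half-edges at $v$, on distinct edges, determine a \emph{hexagon} $\alpha$ in $X_2$. Its six sides are the cells $h\,e(h')$, where $h\ne h'$ are among the three. If $\nu$ is a $0$-cell of $X_{n-2}(\Gamma-v)$, then $\alpha\nu$ is a loop in $X_n$. Hexagons at different vertices similarly give maps $\alpha\alpha'\nu$ of a torus into $X_n$.

\subsection{First homology}

By Tutte \cite{Tutte}, a $2$-connected simple graph is assembled from a tree of \emph{pieces}, by gluing adjacent pieces along a virtual edge and deleting that edge. Each piece is a cycle, a bond with at least three edges, or a simple $3$-connected graph. No two bonds, and no two cycles, are adjacent. We apply this to the blocks of a simplicial subdivision of $\Gamma$.

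\begin{theorem}[{\cite[Theorem 3.16]{KP}}]\label{thm:KP}
For $n\geq2$, the torsion of $H_1(B_n\Gamma)$ is an elementary abelian $2$-group independent of $n$. The number $\beta_1(2)=\dim H_1(B_2\Gamma;\F)-b_1(\Gamma)$ is the sum of:
\begin{enumerate}
\item $(m-1)(\deg u-1)-\binom m2$ for each cut vertex $u$, where $m$ is the number of components of $\Gamma-u$;
\item $\binom{m-1}2$ for each piece that is a bond with $m$ edges;
\item $1$ for each simple $3$-connected piece.
\end{enumerate}
\end{theorem}

By \eqref{eq:split}, it follows that $g(n)=\beta_1(1)+\dots+\beta_1(n)$, and that $H_1(\bX_n;\Z)$ is free abelian of rank $\beta_1(n)$ for $n\geq3$.

\section{Strata in Configuration Spaces of Graphs}\label{sec:strata}

\subsection{Definitions}

A \emph{stratum} is the set of cells in $Y-Y'$, for subcomplexes $Y'\subseteq Y$. We identify it with the pair $(Y,Y')$. It is \emph{collapsible} if $Y$ collapses to $Y'$.

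A pair has \emph{type} $(a_0,\dots,a_q)$ if, up to homotopy equivalence relative to $Y'$, one gets $Y$ by attaching $a_i$ cells of dimension $i$ for each $i\leq q$, and possibly cells of higher dimension. By CW approximation, we may always take $a_0$ to be the number of components of $Y$ that miss $Y'$. If both spaces are connected, and $\pi_1Y$ is generated by $\pi_1Y'$ and $a$ further elements, then the pair has type $(0,a)$. The cells of a product of pairs are the products of their cells.

\begin{definition}
A pair $(Y,Y')$ of connected complexes is \emph{tight} if $\pi_1Y$ is obtained from $\pi_1Y'$ by adding $\dim H_1(Y,Y';\F)$ generators and at most $\dim H_2(Y,Y';\F)$ relators.
\end{definition}

Type and tightness are preserved when $Y$ is attached along $Y'$ to another connected complex.

\subsection{Sorting cells at a vertex}

\begin{lemma}[Sorting lemma]\label{lem:sort}
Let $v$ have half-edges $h_0,\dots,h_p$, on distinct edges $e_0,\dots,e_p$. Let $P$ be a stratum whose defining conditions require $e_0$ to be empty and do not involve $v,e_1,\dots,e_p$. The cells of $P$ may be attached in this order:
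\begin{enumerate}
\item[(a)] those in which $v$ has state $v$ or $h_0$;
\item[(b)] the remaining ones in which, for some $i\geq1$, $v$ has state $h_i$ or $e_i$ is occupied (we say $v$ is \emph{busy});
\item[(c)] those in which $v$ has state $\emptyset$ and every $e_i$ is empty ($v$ is \emph{clear}).
\end{enumerate}
The stratum \textup{(a)} is collapsible. The stratum \textup{(b)} is filtered by collapsible strata and strata $(\mathrm b_{ij})$, $1\leq i<j\leq p$, consisting of the cells divisible by $h_je_i$ in which $e_1,\dots,e_{i-1}$ are empty. The same holds for any stratum cut out of \textup{(b)} by conditions not involving $v,e_1,\dots,e_p$.
\end{lemma}

\begin{proof}
Taking a face at another vertex preserves the state of $v$ and cannot lower the exponent of an edge. Taking a face at $v$ replaces $h_i$ by $v$ or $e_i$. This justifies the order. In (a), match each cell in state $h_0$ with its face in state $v$. Its other face at $v$ is not in $P$. Attaching the pairs in order of dimension is thus a sequence of elementary expansions.

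The \emph{index} of a busy cell is the least $i$ such that $v$ has state $h_i$ or $e_i$ is occupied. It does not increase on passing to a face in (b). Among cells of index $i$, attach first those in state $h_i$ or $\emptyset$. These are matched by $h_i\mapsto e_i$ and form a collapsible stratum. The others form the $(\mathrm b_{ij})$.
\end{proof}

\begin{note}\label{note:bivalent}
The argument for (a) only needs $e_0$ to be empty and the state of $v$ to be unconstrained. If $p=1$, there are no strata $(\mathrm b_{ij})$. Thus we may \emph{clear} a vertex of degree $2$, that is, pass to (c), without changing the homotopy type of the part already attached.
\end{note}

\subsection{The sweep}\label{sec:sweep}

Assume, as we may, that the root $e$ is not a loop. Insert a \emph{midpoint} in every other edge that has both of its ends. Order the original vertices so that each is an end of $e$ or is joined to an earlier one.

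Start with $\bX_n$, the stratum where $e$ is empty. Suppose we have reached the stratum in which the vertices before $v$ are clear. If $v$ is an end of $e$, let $h_0$ be its half-edge on $e$. Otherwise clear a midpoint between $v$ and an earlier vertex, and let $h_0$ point to it. Apply Lemma \ref{lem:sort}, call the busy stratum $P_v$, and continue in (c).

At the end, all edges are empty. After we split off a stratum (a) at each remaining midpoint, only products of $n$ half-edges are left. These have dimension $n$.

The stratum $(\mathrm b_{ij})$ of $P_v$ is the product of the $1$-cell $h_je_i$ with a pair $(X_{n-2}(\Gamma-v),Y')$. Here $Y'$ consists of the cells violating one of the conditions ``empty'' or ``clear'' imposed so far; their products with $h_je_i$ lie in earlier strata. A component misses $Y'$ exactly when its distribution avoids every component of $\Gamma-v$ containing an edge required to be empty. We will use the same description for two busy vertices.

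Lower bounds come from the following cocycles. Take $q$ half-edges at distinct vertices, and a distribution $\lambda$ of $n-q$ points on the complement of these vertices, with no point in the component of $e$. Consider the mod $2$ cochain that counts products of these half-edges with a $0$-cell of distribution $\lambda$. It vanishes on $eX_{n-1}$, and the faces of a cube that it counts come in opposite pairs. So it is a cocycle of $\bX_n$. We denote it by $\phi(h;\lambda)$ or $\phi(h,h';\lambda)$.

\section{Generators}\label{sec:gens}

Ko and Park showed that $g(n)$ generators suffice \cite[Lemma 4.5]{KP}. We need a version that is compatible with adding a strand and with deleting a vertex.

\begin{proposition}[New Generators]\label{prop:gens}
Let $\Gamma$ be connected, with root $e$.
\begin{enumerate}
\item For $n\geq1$, the group $\pi_1X_n$ is generated by $\pi_1(eX_{n-1})$ and $\beta_1(n)$ further elements.
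\item If $n\geq2$ and $\Gamma-w$ is connected, these elements can be chosen to come from $\pi_1X_n(\Gamma-w)$.
\item $X_2$ is homotopy equivalent to a finite $2$-complex with one vertex and $g(2)$ edges.
\end{enumerate}
\end{proposition}

\begin{proof}
The case $n=1$ is clear.

\emph{The case $n\geq3$.} Perform the sweep, with $w$ last if it is given. For a vertex $v$, let $C_0\supseteq e,C_1,\dots,C_c$ be the components of $\Gamma-v$. Number the half-edges so that $h_i$ leads into $C_i$ for $i\leq c$. The stratum $(\mathrm b_{ij})$ contributes no $0$-cells. It contributes one $1$-cell $h_je_i\nu$ for each distribution $\mu$ of $n-2$ points on $C_i,\dots,C_c$. We may take $\nu$ to be any monomial in the edges with distribution $\mu$.

To this $1$-cell associate the loop $\alpha\nu$, where $\alpha$ is the hexagon on $h_0,h_i,h_j$, and the cocycle $\phi(h_j;\mu+C_i)$. The cocycle can be nonzero on the loop for $(v',i',j',\mu')$ only if $v'=v$ and $j'\geq j$. If $j'=j$, it is nonzero exactly when $\mu+C_i=\mu'+C_{i'}$. The least index in this distribution then gives $i=i'$, and so $\mu=\mu'$. The pairing is unitriangular, so there are exactly $\beta_1(n)$ of these $1$-cells.

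The vertex $w$ has $c=0$ and contributes none. Before it is reached, the stages of the sweep meet $X_n(\Gamma-w)$ in the stages of a sweep of $\Gamma-w$. These are connected, since no stratum contributes a $0$-cell. So each $1$-cell can be completed to a based loop by paths in the preceding stage that lie in $X_n(\Gamma-w)$. This proves (2).

\emph{The case $n=2$.} We may take $\Gamma$ compact and simplicial. We build it from the closure of $e$, one block at a time, keeping the part $H$ already built connected. Each new block begins with one edge, a \emph{leg}, attached at a cut vertex of $\Gamma$. Each block is completed by \emph{ears}, which are paths attached at two distinct vertices. Thus $H-w$ is always connected.

Attaching a leg $f$ at $v$ glues the graph $fX_1H$ to $X_2H$ by a cylinder over $X_1(H-v)$, apart from one collapsible pair. Up to homotopy this adds $\deg_Hv-1$ edges. They are represented by paths that use no vertex except $v$.

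Next attach an ear from $v$ to $v'$, regarded as a single edge $f$ with half-edges $h,h'$. The cells $hh'$, $h'f$, $hf$, $f^2$ collapse away. The other new cells form $fX_1H$ and the cylinders $hX_1(H-v)$ and $h'X_1(H-v')$. The cells of $fX_1H$ at $v$ or $v'$ meet just one cylinder and can be collapsed across it. What remains is $X_2H$ with a cylinder over $X_1(H-v-v')$ attached at both ends. This adds some $2$-cells, and an edge $p_C$ for each of the $m$ components $C$ of $H-v-v'$. Along $p_C$ one point crosses $f$ while the other rests in $C$. For the component of $e$, we take this path in $eX_1$.

Suppose that $C$ and $C'$ both have an edge at $v$, and let $q$ be the path through $v$ between these edges. The rectangle $h'q$ expresses $p_C$ as a product of $p_{C'}$, paths in $X_2H$, and one path with ends in $X_2H$ that uses only the vertex $v$. The same holds at $v'$. Some component has edges at both $v$ and $v'$. So the other $m-1$ generators can be replaced by paths each using only $v$ or only $v'$. If $v'=w$, every component has an edge at $v$, and $v'$ is not needed. We close all these paths up in $X_2(H-w)$.

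It remains to choose the ears so that the numbers $\deg_Hv-1$ and $m-1$ add up to $\beta_1(2)$. Suppose that the blocks at a cut vertex $u$, in order of attachment, have degrees $d_1,\dots,d_k$ there. For $i\geq2$, the leg of the $i$th block counts $d_1+\dots+d_{i-1}-1$. For each of its $d_i-1$ ears ending at $u$, the number $m$ exceeds by $i-1$ the value computed inside the block. These contributions total $(k-1)(\deg u-1)-\binom k2$, as in Theorem \ref{thm:KP}(1).

Inside a block, the first ear closes a cycle and has $m=1$. Build the pieces one at a time, moving outward in Tutte's tree. Each piece has a distinguished edge, namely the first edge of the block or the virtual edge to its parent, and is started from a cycle through that edge. Until a piece is built, the rest of its starting cycle stands in for the parent's virtual edge. The number $m$ can be computed inside the piece, except possibly for an ear joining the ends of the distinguished edge when the parent is a bond. This exception will not occur.

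A cycle needs no further ears. A bond with $k$ edges needs ears with $m=2,\dots,k-1$, for a total of $\binom{k-1}2$.

For a simple $3$-connected piece we adapt the construction of Barnette and Gr\"unbaum \cite{BG}. Add to the starting cycle an ear from a vertex not on the distinguished edge. It has $m=2$. Call a path between consecutive vertices of degree at least $3$ a \emph{link}. From now on, allow only ears whose ends are not on a common link. Each has $m=1$ and produces a subdivision of a simple $3$-connected graph. Among all such sequences and starting cycles take a longest sequence, ending in $J$.

No link of $J$ has an interior vertex, since $3$-connectivity would give an allowed ear from its interior. No missing edge joins two vertices of $J$, since it would be an allowed ear. A vertex outside $J$ would have three independent paths to $J$, whose ends would have to be pairwise adjacent in $J$. Reroute one of the three edges between these ends, other than the distinguished edge, through the outside vertex. This gives an equally long sequence ending with a subdivided link, a contradiction. So $J$ is the whole piece, which therefore counts $1$.

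The total is $\beta_1(2)$ by Theorem \ref{thm:KP}. As there are $b_1(\Gamma)$ ears, (3) follows as well.
\end{proof}

\begin{note}\label{note:leg}
Suppose that $n\geq3$ and that $e$ has just one endpoint $t$. Let $\alpha$ be a hexagon at $t$ using $e$, and let $\nu$ be a monomial of degree $n-2$ in the other edges. Begin the sweep at $t$, and number so that $\alpha$ uses $h_0,h_1,h_j$. Then $h_je_1\nu$ can be taken as one of the $\beta_1(n)$ one-cells, and the rest of $\alpha\nu$ is attached before it.
\end{note}

\section{Relators}\label{sec:rels}

\subsection{Adding a strand}

\begin{proposition}[New Relators]\label{prop:tight}
Let $\Gamma$ be connected, with any root $e$. Then $\bX_n\Gamma$ is tight for $n\geq5$. If every block of $\Gamma$ is an edge, a circle, or a subdivided bond, it is tight for all $n\geq1$.
\end{proposition}

\begin{proof}
A single edge is trivial, and a circle can be regarded as a bond. We treat the other graphs without cut vertices in (1) and (2), and then induct on the number of edges.

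\smallskip
(1) \emph{Bonds, $n\geq1$.} Let the edges be $e,e_1,\dots,e_p$, where $e_i$ has half-edges $h_i,h_i'$. Split off the strata (a) at the two vertices. The remaining cells have the forms $M$, $h_iM/e_i$, $h_j'M/e_j$ and $h_ih_j'M/(e_ie_j)$, where $M$ is a monomial in $e_1,\dots,e_p$. For fixed $M$ they form an open cone on a nonempty graph $L$, which has type $(0,b_0(L)-1,b_1(L))$. The chain complex is the direct sum over $M$, so the pair is tight.

\smallskip
(2) \emph{Loopless $2$-connected graphs, $n\geq5$.} Perform the sweep. Inside each $P_v$, sweep the later vertices, in a new order in which each is an end of $e$ or is joined to a vertex already clear. This is possible since $\Gamma-v$ is connected. We obtain strata $P_{vw}$ in which $v$ and $w$ are busy, one for each unordered pair of original vertices.

In the rest of $P_v$, all other original vertices are clear. Divide this rest into the $(\mathrm b_{ij})$. In the factor lying in $X_{n-2}(\Gamma-v)$, clear the midpoints at the ends of $e_i,\dots,e_p$ and split off the strata (a) at the other midpoints. The surviving cells of $X_n$ have dimension $n-1>2$.

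Let $C_0\supseteq e,C_1,\dots,C_c$ be the components of $\Gamma-v-w$. Each has edges at both $v$ and $w$, and $C_0$ contains the clear vertices. Number the half-edges $h_0,\dots,h_p$ at $v$ and $h_0',\dots,h_q'$ at $w$ so that, for $1\leq i,k\leq c$,
$$h_i\text{ leads into }C_i,\qquad h_k'\text{ leads into }C_{c+1-k}.$$
Apply the last assertion of Lemma \ref{lem:sort} to $P_{vw}$ at $v$, and then at $w$. Apart from collapsible strata, we get products of a square $h_je_i\,h_l'e_k'$, with $i<j$ and $k<l$, and a stratum of $X_{n-4}(\Gamma-v-w)$. Such a product contributes no $0$- or $1$-cells. It contributes a $2$-cell $h_je_i\,h_l'e_k'\,\nu$ for each distribution $\mu$ of $n-4$ points on $C_i,\dots,C_{c+1-k}$. Since $n\geq5$, this forces $i\leq c+1-k$.

To this $2$-cell associate the torus $\alpha\alpha'\nu$, with hexagons on $h_0,h_i,h_j$ and $h_0',h_k',h_l'$, and the cocycle
$$\phi(h_j,h_l';\ \mu+C_i+C_{c+1-k}).$$
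The cocycle can be nonzero on the torus for $(i',j',k',l',\mu')$ only if the vertices agree, $j'\geq j$, and $l'\geq l$. If $j'=j$ and $l'=l$, it is nonzero exactly when
$$\mu+C_i+C_{c+1-k}=\mu'+C_{i'}+C_{c+1-k'}.$$
The least and greatest indices then give $i=i'$ and $k=k'$, and so $\mu=\mu'$. The pairing is unitriangular. Hence $\bX_n$ has type $(0,0,\beta_2(n))$.

\smallskip
(3) \emph{Graphs with a cut vertex $u$.} Let $C_0\supseteq e,C_1,\dots,C_c$ be the components of $\Gamma-u$, and put $\Gamma_j=C_j\cup\{u\}$. Choose a half-edge $h_j$ from $u$ into each $C_j$. Root $C_j$ and $\Gamma_j$ at $e_j$, where $e_0=e$ and $e_j=e(h_j)$ for $j\geq1$.

For a cell, let $k_j$ count its factors in $C_j$, including a half-edge from $u$ into $C_j$. A factor $u$ counts toward $k_0$. A face has either the same vector $k$ or a larger $k_0$, so we attach cells in order of decreasing $k_0$.

Fix $k$. The index of a cell is now the least $i\geq1$, if any, such that $e_i$ is occupied or $u$ has state $h_i$. For $i=1,\dots,c$, attach the cells of index $i$ according to the state of $u$:
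\begin{itemize}
\item states $h_i$ and $\emptyset$, a collapsible stratum;
\item states $h_0$ and $u$, a collapsible stratum;
\item for each $h\notin\{h_0,\dots,h_i\}$, the stratum $P_{i,h}$ with state $h$.
\end{itemize}
Finally attach the stratum $U_k$ of cells without an index. We will show that these strata are tight and that their mod $2$ Betti numbers add up to those of $\bX_n$.

\emph{Betti numbers.} Work over $\F$, summing over all numbers of points. Let $D$ be the tensor product of the chain complexes of the $\bX_*C_j$. By \eqref{eq:split}, the chain complex of $\bX_*\Gamma$ is $\F[e_1,\dots,e_c]\otimes D$ tensored with the span of the states of $u$. Up to quasi-isomorphism, we may keep only $\emptyset$ and differences of half-edges at $u$. A basis of these differences consists of $\eta_j=h_j-h_0$ for $j\geq1$, and $\tilde h=h-h_j$ for each other half-edge $h$ into $C_j$, $j\geq0$.

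Use the variables $z_j=e_j-e(h_0)$ in place of $e_1,\dots,e_c$. Then $\partial\eta_j=z_j$, while $\partial\tilde h$ acts on $D$ alone. So the complex is graded by monomials in the $z_j$, where $\eta_j$ has degree $z_j$. The summand of the trivial monomial computes the homology of the $U_k$. For any other monomial, with least variable $z_i$, the terms in $\emptyset$ and $\eta_i$ form an acyclic subcomplex. The quotient is a direct sum of shifted copies of $D$, one for each $\tilde h$ and one for each $j>i$ with $z_j$ dividing the monomial. By \eqref{eq:split}, the same copies make up the chain complexes of the $P_{i,h}$. Thus the Betti numbers add up.

\emph{The strata $P_{i,h}$.} Each is the product of the $1$-cell $he_i$ with a pair
$$Q=\prod_{j<i}\bX_{a_j}C_j\times\prod_{j\geq i}X_{a_j}C_j.$$
By Proposition \ref{prop:gens}(1), each factor has type $(\dim H_0,\dim H_1)$. So does $Q$, by the K\"unneth formula, and $P_{i,h}$ is tight.

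\emph{The strata $U_k$.} Discard the $j$ with $k_j=0$. Put $S_j=X_{k_j}\Gamma_j$ and $A_j=X_{k_j}C_j$. Let $S_j'$ be $e_jX_{k_j-1}\Gamma_j$, enlarged when $j\geq1$ by the collapsible stratum in which $u$ has state $u$ or $h_j$. Put $A_j'=A_j\cap S_j'$. All these spaces are connected and nonempty. The cells of $U_k$ are those of $\prod(S_j-S_j')$ having at most one coordinate outside the corresponding $A_j$.

If one index $j$ remains, $U_k$ is equivalent to $\bX_n\Gamma_j$, which is tight by induction. Otherwise attach the products $S_i\times\prod_{j\neq i}A_j$ one at a time. Each attachment is a product of pairs without relative $0$-cells. So if three or more indices remain, nothing is added in dimensions at most $2$.

Suppose that two indices $i,j$ remain. We attach
\begin{equation}\label{eq:two}
(S_i,S_i')\times(A_j,A_j'),\qquad\text{and then}\qquad(A_i,A_i')\times(S_j,S_j'\cup A_j).
\end{equation}
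The effect on the fundamental group is to kill $[\pi_1S_i,\pi_1A_j]$ and $[\pi_1A_i,\pi_1S_j]$. The corresponding commutators with either space primed are already trivial.

If $k_j=1$, then $S_j$ is a graph, and every class in $H_1(S_j,S_j'\cup A_j)$ comes from a cycle of $S_j$. So the homology of $U_k$ is the sum of the homologies of the pairs \eqref{eq:two}. Both are tight by Proposition \ref{prop:gens}(1) and the K\"unneth formula. The case $k_i=1$ is symmetric.

If $k_i,k_j\geq2$, Proposition \ref{prop:gens}(2) gives a set $I_i\subseteq\pi_1A_i$ that generates $\pi_1S_i$ together with $\pi_1S_i'$, and maps to a basis of $H_1(S_i,S_i';\F)$. Choose $I_j$ likewise, and impose only that the members of $I_i$ commute with those of $I_j$. Then $I_j$ commutes with $\pi_1S_i$, and hence with $\pi_1A_i$. Thus $\pi_1A_i$ commutes with $I_j$ and $\pi_1S_j'$, and hence with $\pi_1S_j$. By symmetry, these $|I_i||I_j|$ relators suffice. The corresponding tori define classes in $H_2(U_k;\F)$ that are independent even in $(S_i,S_i')\times(S_j,S_j')$. So $U_k$ is tight.
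\end{proof}

\subsection{Prescribing a commutator}

\begin{assumption}\label{assumption}
The connected graph $\Gamma$ has no vertices of degree less than $3$, and $\gamma$ is a cycle through at least three vertices. At each vertex $u$ of $\gamma$ we fix a hexagon $\alpha_u$, using the two half-edges of $\gamma$ and a third. If $u$ is a cut vertex, the third leads into a component of $\Gamma-u$ that misses $\gamma$.
\end{assumption}

A $0$-cell $b$ is \emph{adapted} to an edge $e$ of $\gamma$ if it is a monomial in the edges, is divisible by every edge, and is not divisible by $e^2$. If $f,f'$ are the edges of $\gamma$ at $u$, we then have a loop $x_u=\alpha_u\,b/(ff')$ based at $b$.

\begin{proposition}[Prescribed Commutator]\label{prop:comm}
Under Assumption \ref{assumption}, let $n\geq5$, let $e$ be an edge of $\gamma$ with ends $s,t$, and let $b\in X_{n-1}$ be adapted to $e$. The $\beta_2(n)$ relators that come with adding a strand on $e$ can be chosen to include $[x_s,x_t]$.
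\end{proposition}

\begin{proof}
Let $e',e''$ be the edges of $\gamma$ next to $e$, and put $\nu=b/(ee'e'')$. The loops $ex_s$ and $ex_t$ are the coordinate circles of the torus $T=\alpha_s\alpha_t\nu$. It suffices to arrange that one square of $T$ supplies a relator in the preceding proof, and that the rest of $T$ is attached before it. That relator is then conjugate to $[x_s,x_t]^{\pm1}$ modulo earlier ones.

Suppose that one end, say $s$, is a cut vertex. Use part (3) of the proof with $u=s$, with $h_0$ on $e$, and with $h_1$ the third half-edge of $\alpha_s$. Let $h$ be its remaining half-edge. Every cell of $T$ outside $he_1\alpha_t\nu$ precedes the stratum $P_{1,h}$ in question. In the factor $\bX_{a_0}C_0$ of this stratum, the root has the single endpoint $t$. Also $a_0\geq3$, since $\nu$ is divisible by the third edge of $\alpha_t$. Note \ref{note:leg} supplies the required square.

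Suppose that neither end is a cut vertex. Then all edges at $s$ and $t$ belong to the block $B$ containing $e$. Moving $\nu$ inside $X_{n-4}(\Gamma-s-t)$ changes the commutator only by conjugation, so we may assume that $T$ lies in $X_nB$. In the induction of (3), $\bX_nB$ is attached first, so we may work in $B$.

Use (2), starting with $v=s$ and $w=t$. Here $C_0=e$. Number so that $\alpha_s$ uses $h_0,h_1,h_j$. When $i=1$, any numbering at $t$ in which $h_1',\dots,h_c'$ lead into distinct components gives the same number of $2$-cells. For $i=1$ we can therefore arrange that $\alpha_t$ uses $h_0',h_1',h_l'$. The square $h_je_1h_l'e_1'\nu$ can then be taken as one of the $2$-cells. Every other cell of $T$ lies in $eX_{n-1}$ or in an earlier collapsible stratum.
\end{proof}

\section{Minimal Presentations for Graph Braid Groups}\label{sec:main}

\subsection{Relators modulo commutators}

We first attain the bound $r(n)$ up to commutators of a restricted form.

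\begin{lemma}\label{lem:module}
Let $\Gamma$ be connected, let $n\geq2$, and let $e$ have distinct ends $s,t$. There is a presentation $\pi_1X_n=F/N$, with $F$ free of rank $g(n)$, and a set $R$ of $r(n)$ elements of $N$, such that
$$N=\ncl{R}\,[K,N].$$
Here $K$ is the preimage in $F$ of the normal subgroup generated by all loops in $X_n(\Gamma-s-t)$.
\end{lemma}

\begin{proof}
Put $\Lambda=\Z[F/K]$ and $X^k=e^{n-k}X_k$. We claim that
\begin{equation}\label{eq:constant}
H_*(X^k,X^{k-1};\Lambda)\cong\Lambda\otimes H_*(\bX_k;\Z).
\end{equation}
Split off the collapsible strata (a) at $s$ and $t$. In a remaining cell $\sigma$, the states of $s$ and $t$ are $\emptyset$ or half-edges. Replacing these half-edges by their edges gives a face $\sigma^\circ$ in $X_n(\Gamma-s-t)$. The cover with group $F/K$ has a section over this subcomplex. Lift $\sigma$ so that $\sigma^\circ$ lies in the section. If a remaining cell $\tau$ is a face of $\sigma$, then $\tau^\circ\subseteq\sigma^\circ$, so the lifts are compatible. This proves \eqref{eq:constant}.

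By Proposition \ref{prop:gens}, there are wedges of circles $W_2\subseteq\dots\subseteq W_n=W$, of ranks $g(k)$, and compatible $\pi_1$-surjective maps $W_k\to X^k$. We take $W_2$ to be the $1$-skeleton in part (3) of that proposition. Make the maps inclusions using mapping cylinders, and put $F=\pi_1W$ and $Y_k=X^k\cup W$. Since $X_n$ is aspherical, the relative Hurewicz theorem in the cover gives
$$M:=H_2(Y_n,W;\Lambda)\cong N/[K,N].$$

We have $H_2(Y_2,W;\Lambda)\cong\Lambda\otimes L_2$, where $L_2\cong H_2(X_2)\oplus\Z^{g(2)-b_1(X_2)}$ is free on the $2$-cells. For $k\geq3$ put $L_k=H_2(\bX_k;\Z)$. By \eqref{eq:constant}, the triple $(X^k,X^{k-1}\cup W_k,X^{k-1})$ yields an exact sequence
$$0\to\Lambda\otimes L_k\to H_2(Y_k,Y_{k-1};\Lambda)\to\Lambda^{\beta_1(k)}\to\Lambda^{\beta_1(k)}\to0.$$
A surjective endomorphism of a finitely generated free module over an integral group ring is injective, by a theorem of Kaplansky (see \cite{Montgomery}). Hence $H_2(Y_k,Y_{k-1};\Lambda)\cong\Lambda\otimes L_k$. It follows that $M$ has a filtration whose successive factors are quotients of the $\Lambda\otimes L_k$.

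Put $L=\bigoplus L_k$. Then $d(L)=r(n)$, by \eqref{eq:split} and Theorem \ref{thm:KP}. Lift to $M$ a basis of a complement to the torsion in each $L_k$, and let $M'$ be the quotient of $M$ by the submodule they generate. It is filtered by quotients of the $\Lambda\otimes\operatorname{Tors}L_k$, so it is the direct sum of finitely many primary parts. Its $p$-primary part is generated over $\Lambda$ by $\dim(\operatorname{Tors}L\otimes\mathbb F_p)$ elements. Adding together generators that belong to different primes, we generate $M'$ with $d(\operatorname{Tors}L)$ elements. Thus $d(L)$ elements generate $M$, and we lift them to $N$.
\end{proof}

\subsection{Merging relators, and the main theorem}

The following example shows how the commutators in Lemma \ref{lem:module} will be removed. Using commutation relations to absorb other relators is an old device in the study of efficient groups; compare Harlander \cite{Harlander}.

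\begin{example}\label{ex:merge}
Suppose that a presentation includes the relators $[z,x]$, $[z,y]$, $[x,y]$ and $[z,\omega]$, and that $\omega$ is a consequence of the relators other than $[x,y]$. Then the last two can be replaced by the single relator $[x,y]\omega^{-1}$. Indeed, in the new group $z$ commutes with $[x,y]=\omega$. So $[z,\omega]=1$, hence $\omega=1$, and hence $[x,y]=1$.
\end{example}

\begin{theorem}[Minimal Presentation Theorem]\label{thm:main}
Let $\Gamma$ be a finite connected graph. There is an integer $n_\Gamma$ such that, for every $n\geq n_\Gamma$, the group $B_n\Gamma$ has a presentation with $g(n)$ generators and $r(n)$ relators. In particular $B_n\Gamma$ is efficient, that is, its deficiency equals
$$b_1(B_n\Gamma)-d(H_2(B_n\Gamma)).$$
If every block of $\Gamma$ is an edge, a circle, or a subdivided bond, one can take $n_\Gamma=1$.
\end{theorem}

\begin{proof}
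For the last assertion, Proposition \ref{prop:tight} and \eqref{eq:split} give a presentation with $g(n)$ generators and at most $\dim H_2(B_n\Gamma;\F)$ relators. This is at most $r(n)$, by the universal coefficient theorem.

Any other graph has a block with at least three vertices after the vertices of degree less than $3$ are suppressed. So we may adopt Assumption \ref{assumption}. Fix an edge $e$ of $\gamma$, with ends $s,t$.

\smallskip
\emph{Step 1: the growth of $r(n)$.} Let $n\geq5$. As $X_n$ is aspherical, Proposition \ref{prop:tight} shows that $\bX_n$ has type $(0,\beta_1(n),\beta_2(n))$. So $H_2(\bX_n;\Z)$ is generated by $\beta_2(n)$ elements. Its reduction mod $2$ has dimension $\beta_2(n)$, since $H_1(\bX_n;\Z)$ is free. By \eqref{eq:split}, the nonnegative integer
$$d(H_2(X_n))-\dim(H_2(X_n)\otimes\F)$$
is therefore nonincreasing for $n\geq4$. It is constant from some $n_1\geq4$ on, and then $r(n)=r(n-1)+\beta_2(n)$ for all $n>n_1$.

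\smallskip
\emph{Step 2: surplus relators.} Given $\pi_1X_n=F/N$, say that $z\in F$ is of the \emph{first kind} if it represents a loop freely homotopic to some $(\alpha_u\nu)^{\pm1}$, with $u$ on $\gamma$. Say that it is of the \emph{second kind} if it represents a loop freely homotopic into $X_n(\Gamma-s-t)$. Both sets are invariant under conjugation and under multiplication by $N$. So they generate normal subgroups $Z$ and $K$, respectively, that contain $N$.

We consider presentations $\langle\Sigma\mid R\cup E\rangle$ of $\pi_1X_n$, for $n\geq n_1$, with $|\Sigma|=g(n)$ and $|R|=r(n)$. The set $E$ of \emph{surplus relators} is finite, and each member has the form $[z,\omega]$, with $\omega\in N$ and $z$ of one of the two kinds. Such a presentation exists for $n=n_1$ by Lemma \ref{lem:module}, since $N$ is finitely normally generated.

By Step 1, adding a strand on any edge produces another such presentation, with the same $E$. It therefore suffices to reach $E=\emptyset$ for one value of $n$.

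\smallskip
\emph{Step 3: exchanging a relator of the second kind.} Let $[z,\omega]\in E$, where $z$ is freely homotopic to a loop $\lambda$ in $X_n(\Gamma-s-t)$. The number of points on $e$ is constant along $\lambda$. Sliding them through $s$ onto another edge is a free homotopy. So we may assume that $e$ is empty along $\lambda$, and that $\lambda$ is based at a monomial in the edges.

Add one strand on every edge. The new basepoint $b$ of $\lambda$ is adapted to $e$. The loops $x_s$ and $x_t$ each commute with $\lambda$, because they move only new points, and $\lambda$ uses neither $s$ nor $t$. Transport the three loops to the basepoint of the presentation so that $\lambda$ represents $z$, and lift $x_s,x_t$ to $x,y\in F$. Then $x,y\in Z$ and $[z,x],[z,y]\in N$.

Now add a strand on $e$. By Proposition \ref{prop:comm}, we may take $\rho=[x,y]$ among the new relators. Replace $\rho$ by $\rho\omega^{-1}$, and $[z,\omega]$ by $[z,\rho]$. The group is unchanged, since the new relators imply in turn $[z,\omega]=1$, $\omega=1$ and $\rho=1$.

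Modulo $[Z,N]$, conjugation by $z$ multiplies $x$ and $y$ by elements central in $Z$, and so it fixes $\rho$. Thus $[z,\rho]\in[Z,N]$, and we may replace it by finitely many surplus relators of the first kind. Repeating this step removes all surplus relators of the second kind.

\smallskip
\emph{Step 4: removing a relator of the first kind.} Let $[z,\omega]\in E$, where $z$ is freely homotopic to $\alpha_{u_1}\nu$, suitably oriented. Let $u_0,u_1,u_2,u_3$ be consecutive vertices of $\gamma$, with $u_3=u_0$ if $\gamma$ is a triangle. Working in $\Gamma-u_1$, slide the points of $\nu$ onto edges outside $\gamma$. This is possible because $u_2$ has such an edge. Then add one strand on every edge except the two edges of $\gamma$ at $u_1$.

Now $z$ is represented by $x_{u_1}$, based at a $0$-cell adapted to every edge of $\gamma$. Transporting basepoints as before, let $x\in F$ represent $x_{u_2}$. Let $y\in F$ represent $x_{u_0}$ if $\gamma$ is a triangle, and $x_{u_3}x_{u_0}$ otherwise. In the latter case
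$$[x_{u_1},x_{u_3}]=[x_{u_2},x_{u_0}]=1$$
already holds, since each of these pairs of loops starts from points on four different edges of $\gamma$ and so spans a torus. In either case, $[z,x]$, $[z,y]$ and $[x,y]$ represent conjugates of
$$[x_{u_1},x_{u_2}],\qquad[x_{u_1},x_{u_0}],\qquad[x_{u_2},x_{u_3}].$$

Add strands on the edges $u_1u_2$, $u_0u_1$ and $u_2u_3$ of $\gamma$, in turn. At each step the current $0$-cell is still adapted to the edge being used. By Proposition \ref{prop:comm}, we may include $[z,x]$, $[z,y]$ and $[x,y]$ among the new relators. The word $\omega$ is a consequence of the older ones. As in Example \ref{ex:merge}, we replace $[x,y]$ by $[x,y]\omega^{-1}$ and delete $[z,\omega]$.

This lowers $|E|$ by one, so finitely many repetitions give $E=\emptyset$.
\end{proof}

Minimal presentations also exist for $n\leq2$ and every $\Gamma$. For $n=2$, the complex in Proposition \ref{prop:gens}(3) has exactly $r(2)$ two-cells. The values $3\leq n<n_\Gamma$ are not reached by our argument, which spends new strands on each surplus relator.

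\begin{conjecture}\label{conj}
The group $B_n\Gamma$ has a minimal presentation for every finite connected graph $\Gamma$ and every $n$.
\end{conjecture}

\section{A Class of Examples}\label{sec:examples}

Let $\Gamma$ be loopless and $2$-connected. For distinct vertices $v,w$, let $c=c(v,w)$ be one less than the number of components of $\Gamma-v-w$. Counting the $2$-cells in part (2) of the proof of Proposition \ref{prop:tight} gives, for $n\geq5$,
$$\beta_2(n)=\sum_{\{v,w\}}\ \sum_{\substack{i,k\geq1\\ i+k\leq c+1}}(\deg v-1-i)(\deg w-1-k)\binom{n-3+c-i-k}{c+1-i-k}.$$
For large $n$, a minimal presentation of $B_n\Gamma$ is obtained from one of $B_{n-1}\Gamma$ by adding this many relators and no generators.

\begin{example}
Let $\Gamma$ be simple and $3$-connected. Then $c(v,w)$ is $1$ if $v$ and $w$ are adjacent, and $0$ otherwise. Hence there is a constant $C_\Gamma$ such that, for all large $n$, a minimal presentation of $B_n\Gamma$ has $b_1(\Gamma)+1$ generators and
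$$n\sum_{vw\in E(\Gamma)}(\deg v-2)(\deg w-2)+C_\Gamma$$
relators. For the complete graph $K_m$, $m\geq4$, there are $\binom{m-1}2+1$ generators, and each further strand requires exactly $\binom m2(m-3)^2$ relators. For $K_{3,3}$ there are five generators, and each further strand requires nine relators.
\end{example}

\end{document}
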